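\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Finiteness of Liouville quantum gravity on the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this work we give a short proof of Remy's theorem that the partition function of Liouville quantum gravity on the annulus, integrated over the moduli space, is finite. It covers all $\gamma\in(0,2)$, all bulk cosmological constants $\mu\geq 0$ and all boundary cosmological constants $\mu_\partial>0$. We average the marked point over the boundary before making any estimate. The boundary length then cancels in the integral over the zero mode, and what remains is the Laplace transform of one Gaussian variable. No result on Gaussian multiplicative chaos is needed, and one inequality handles both ends of the moduli space. We obtain the explicit bound $8\gamma/(\pi\mu_\partial(4-\gamma^2)^2)$, uniformly in the regularization.
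\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the convergence of the integral over moduli space that defines Liouville quantum gravity (LQG) on the annulus. LQG goes back to Polyakov \cite{Pol}. Its probabilistic construction was carried out on the sphere in \cite{Sphere}, on the disk in \cite{Disk}, on tori in \cite{Tori} and in higher genus in \cite{Genus}. The annulus was treated in physics by Martinec \cite{Martinec} and in probability by Remy \cite{Remy}, whose definitions we follow.

On the flat annulus $\Omega$ of radii $1$ and $\tau$, Liouville quantum field theory (LQFT) with one marked point $s\in\partial\Omega$ is described by the formal path integral
\begin{equation}
\Pi^{(s,\gamma)}(\tau)=\int e^{\frac{\gamma}{2}X(s)}\,e^{-S_L(X)}\,DX,
\end{equation}
where the Liouville action is
\begin{equation}
S_L(X)=\int_\Omega\Big(\frac{1}{4\pi}|\partial X|^2+\mu e^{\gamma X}\Big)d\lambda+\int_{\partial\Omega}\Big(\frac{Q}{2\pi}KX+\mu_\partial e^{\frac{\gamma}{2}X}\Big)d\lambda_\partial .
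\end{equation}
Here $K$ is the geodesic curvature, and throughout the paper
\begin{equation}\label{parameters}
\gamma\in(0,2),\qquad Q=\frac{\gamma}{2}+\frac{2}{\gamma},\qquad \mu\geq0,\qquad \mu_\partial>0 .
\end{equation}
The partition function $\cZ_{LQG}$ is the integral over $\tau\in(1,\infty)$ of $\Pi^{(1,\gamma)}(\tau)$ against an explicit weight coming from the matter and ghost fields. Theorem 4.1 of \cite{Remy} states that $\cZ_{LQG}$ is finite in the whole range \eqref{parameters}. This is what allows one to normalize LQG into a probability measure, and it is the statement we reprove.

The proof in \cite{Remy} keeps the marked point fixed. The Girsanov transform turns the insertion into a singularity of the boundary measure, which leads to a negative moment of a Gaussian multiplicative chaos. This moment is estimated separately for $\tau\to\infty$ and for $\tau\to1$, using the series expansion of the Green's function and Kahane's inequalities. For $\tau\to1$ one must also localize to a shrinking arc and balance several exponentially large factors against the decay of the Dedekind function. A second route was opened by Wu \cite[Section 12]{Wu}, who derives an exact formula for the LQG partition function of the annulus. It relies on the conformal bootstrap and on the FZZ formula of \cite{FZZ}.

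Our argument lets the marked point move. By rotation invariance we may average $s$ over its boundary circle. The insertion $e^{\frac{\gamma}{2}X(s)}$ is the same exponential as the one in the boundary term of the action, so its integral over $s$ is the boundary length $L$. Adding a constant $c$ to the field multiplies $L$ by $e^{\frac{\gamma}{2}c}$, and
\begin{equation}\label{zero_mode}
\int_\R e^{\frac{\gamma}{2}c}L\,\exp\big(-\mu_\partial e^{\frac{\gamma}{2}c}L\big)\,dc=\frac{2}{\gamma\mu_\partial}\qquad\text{for every }L\in(0,\infty).
\end{equation}
Since the answer does not depend on $L$, the law of $L$ never has to be studied. Only the curvature term is left. It is Gaussian, and it contributes the power of $\tau$ that the matter and ghost fields cancel. All of this takes place before the regularization is removed, so there is no limit to justify.

The identity \eqref{zero_mode} is an old device. Integrating out the zero mode is the basis of the physics computations of Gupta, Trivedi and Wise \cite{GTW}, and of the genus one computation of Bershadsky and Klebanov \cite{BK}. In probability, an integrated insertion of weight $\gamma$ is evaluated by the ``KPZ identity'' of Kupiainen, Rhodes and Vargas \cite{KRV}; see Cercl\'e \cite{Cercle} for a version with boundary. On the annulus, the same zero mode integral is the degenerate case $x\to0$ of the KPZ relation of Ang, Remy and Sun \cite[Section 1.3]{ARS}. Our contribution is to observe that this device, used as an inequality on the regularized partition function, proves the whole finiteness theorem. No result from the papers cited above is used in the proof.

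The paper is organized as follows. Section \ref{sec_GFF} defines the free field and bounds the variance of the curvature term. Section \ref{sec_LQFT} bounds the partition function at fixed $\tau$. Section \ref{sec_LQG} integrates over $\tau$, and then records the law of the modulus in the case $\mu=0$.

\section{Gaussian free field}\label{sec_GFF}

\subsection{Geometric background}

Fix $\tau>1$ and let $\Omega=\{z:1<|z|<\tau\}$, with inner boundary $\partial\Omega_1$ and outer boundary $\partial\Omega_\tau$. We only use the Euclidean metric. Area and arc length are denoted by $d\lambda$ and $d\lambda_\partial$, and the gradient by $\partial$. For a function $f$ on $\overline\Omega$ and $r\in[1,\tau]$ we set
\[
m_r(f)=\frac{1}{2\pi}\int_0^{2\pi}f(re^{i\theta})\,d\theta .
\]
The geodesic curvature $K$ equals $-1$ on $\partial\Omega_1$ and $1/\tau$ on $\partial\Omega_\tau$, so that
\begin{equation}\label{curvature}
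\frac{1}{2\pi}\int_{\partial\Omega}Kf\,d\lambda_\partial=m_\tau(f)-m_1(f).
\end{equation}
In particular this quantity does not change when a constant is added to $f$.

\subsection{The field and its circle average regularization}

Let $H$ be the Hilbert space of functions $f\in H^1(\Omega)$ with $\int_{\partial\Omega}f\,d\lambda_\partial=0$, with norm
\[
\|f\|^2=\frac{1}{2\pi}\int_\Omega|\partial f|^2\,d\lambda .
\]
The elements of $H$ that are smooth on $\overline\Omega$ are dense, and we choose among them an orthonormal basis $(f_i)$. The Gaussian free field with Neumann boundary conditions is the formal series $X=\sum_i x_if_i$, where the $x_i$ are independent standard Gaussian variables.\footnote{In \cite[Section 2.2]{Remy} the field is specified by its covariance operator. It sends a function $\rho$ to the solution $u\in H$ of $\Delta u=-2\pi\rho$ whose normal derivative is constant on $\partial\Omega$. Green's formula gives $\langle u,f\rangle=\int_\Omega\rho f\,d\lambda$ for all $f\in H$. Hence $\int_\Omega\rho X\,d\lambda$, as defined here, has variance $\|u\|^2=\int_\Omega\rho u\,d\lambda$, and the two definitions agree.} This means that for each continuous linear form $\ell$ on $H$, the variable $\ell(X):=\sum_i x_i\ell(f_i)$ is a centered Gaussian with variance
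\begin{equation}\label{variance}
\E[\ell(X)^2]=\sum_i\ell(f_i)^2=\sup_{\|f\|\leq1}\ell(f)^2 .
\end{equation}

For $\epsilon\in(0,1)$ and $x\in\overline\Omega$, let $f_\epsilon(x)$ be the average of $f$, for arc length, over
\[
A_\epsilon(x)=\{z\in\Omega:|z-x|=\epsilon\}.
\]
By the trace theorem $f\mapsto f_\epsilon(x)$ is continuous on $H$. This defines the regularized field $X_\epsilon(x)$, of which we take a jointly measurable version. Rotations about the origin are isometries of $H$ and commute with $f\mapsto f_\epsilon$. Therefore
\begin{equation}\label{rotation}
\big(X_\epsilon(e^{i\theta}x)\big)_{x\in\overline\Omega}\overset{law}{=}\big(X_\epsilon(x)\big)_{x\in\overline\Omega}\qquad\text{for all }\theta\in\R .
\end{equation}
In particular the variance of $X_\epsilon(s)$ takes at most two values as $s$ ranges over $\partial\Omega$. It follows that the series defining $X_\epsilon$ converges in $L^2(\mathbb{P}\otimes\lambda_\partial)$, and may be integrated term by term over the boundary.

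\subsection{The curvature term}

By \eqref{curvature}, the regularized curvature term of the action is $QW_\epsilon$, where
\[
W_\epsilon=m_\tau(X_\epsilon)-m_1(X_\epsilon).
\]
The following bound is the only estimate on the field that we need.

\begin{proposition}\label{prop_curvature}
For all $\epsilon\in(0,1)$, the variable $W_\epsilon$ is a centered Gaussian with variance at most $\ln\tau$. Consequently $\E[e^{-QW_\epsilon}]\leq\tau^{Q^2/2}$.
\end{proposition}

\begin{proof}
Let $f\in H$ be smooth on $\overline\Omega$. For $r,r'\in[1,\tau]$, the Cauchy--Schwarz inequality gives
\[
|m_r(f)-m_{r'}(f)|^2\leq\Big(\frac{1}{2\pi}\int_\Omega\frac{|\partial f(z)|}{|z|}\,d\lambda(z)\Big)^2\leq\|f\|^2\cdot\frac{1}{2\pi}\int_\Omega\frac{d\lambda(z)}{|z|^2}=\|f\|^2\ln\tau .
\]
Since $A_\epsilon(re^{i\theta})=e^{i\theta}A_\epsilon(r)$, Fubini's theorem shows that $m_r(f_\epsilon)$ is the average of $m_{|z|}(f)$ over $z\in A_\epsilon(r)$. Both $m_\tau(f_\epsilon)$ and $m_1(f_\epsilon)$ thus lie between the minimum and the maximum of $r\mapsto m_r(f)$, and so
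\[
|m_\tau(f_\epsilon)-m_1(f_\epsilon)|^2\leq\|f\|^2\ln\tau .
\]
The bound on the variance follows from \eqref{variance}, and then $\E[e^{-QW_\epsilon}]=e^{\frac{Q^2}{2}\E[W_\epsilon^2]}\leq\tau^{Q^2/2}$.
\end{proof}

\section{Liouville quantum field theory}\label{sec_LQFT}

\subsection{Defining the partition function}

The regularized area and boundary length are
\[
M_\epsilon=\int_\Omega\epsilon^{\frac{\gamma^2}{2}}e^{\gamma X_\epsilon}\,d\lambda,\qquad L_\epsilon=\int_{\partial\Omega}\epsilon^{\frac{\gamma^2}{4}}e^{\frac{\gamma}{2}X_\epsilon}\,d\lambda_\partial .
\]
The variance of $X_\epsilon$ is bounded on $\partial\Omega$, so $\E[L_\epsilon]<\infty$ and $0<L_\epsilon<\infty$ almost surely. For $s\in\partial\Omega$, the regularized partition function with an insertion of weight $\gamma$ at $s$ is
\begin{equation}\label{partition}
\begin{split}
\Pi^{(s,\gamma)}_\epsilon(\tau)=\cZ_{GFF}(\tau)\int_\R\E\Big[&\,\epsilon^{\frac{\gamma^2}{4}}e^{\frac{\gamma}{2}(X_\epsilon(s)+c)}\\
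&\times\exp\big(-QW_\epsilon-\mu e^{\gamma c}M_\epsilon-\mu_\partial e^{\frac{\gamma}{2}c}L_\epsilon\big)\Big]\,dc .
\end{split}
\end{equation}
This is the definition of \cite[Section 3.1]{Remy} for the flat metric and $F=1$. The scalar curvature vanishes, and $c$ drops out of the geodesic curvature term by \eqref{curvature}. The factor $\cZ_{GFF}(\tau)$ is a positive constant, given in \eqref{weights} below. We set
\begin{equation}\label{limsup}
\Pi^{(s,\gamma)}(\tau)=\limsup_{\epsilon\to0}\Pi^{(s,\gamma)}_\epsilon(\tau).
\end{equation}
In \cite{Remy} the partition function is defined as the limit, whose existence is a separate result (Theorem 3.1 there). We will bound $\Pi^{(s,\gamma)}_\epsilon$ for every $\epsilon$, so we make no use of that result.

\subsection{Integrating the insertion over the boundary}

\begin{proposition}\label{prop_main}
For all $\tau>1$ and $\epsilon\in(0,1)$,
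\begin{equation}\label{integrated}
\int_{\partial\Omega}\Pi^{(s,\gamma)}_\epsilon(\tau)\,d\lambda_\partial(s)\leq\frac{2}{\gamma\mu_\partial}\,\cZ_{GFF}(\tau)\,\E[e^{-QW_\epsilon}],
\end{equation}
with equality when $\mu=0$. Moreover
\begin{equation}\label{pointwise}
\Pi^{(1,\gamma)}_\epsilon(\tau)\leq\frac{1}{\pi\gamma\mu_\partial}\,\cZ_{GFF}(\tau)\,\tau^{Q^2/2}.
\end{equation}
\end{proposition}

\begin{proof}
The integrand in \eqref{partition} is nonnegative, so we may integrate over $s$ first. The insertion then becomes $e^{\frac{\gamma}{2}c}L_\epsilon$. Bounding $\exp(-\mu e^{\gamma c}M_\epsilon)$ by $1$, which is an equality when $\mu=0$, we get
\[
\int_{\partial\Omega}\frac{\Pi^{(s,\gamma)}_\epsilon(\tau)}{\cZ_{GFF}(\tau)}\,d\lambda_\partial(s)\leq\E\Big[e^{-QW_\epsilon}\int_\R e^{\frac{\gamma}{2}c}L_\epsilon\exp\big(-\mu_\partial e^{\frac{\gamma}{2}c}L_\epsilon\big)\,dc\Big].
\]
With $y=e^{\frac{\gamma}{2}c}L_\epsilon$, the inner integral equals $\frac{2}{\gamma}\int_0^\infty e^{-\mu_\partial y}\,dy=\frac{2}{\gamma\mu_\partial}$. This proves \eqref{integrated}.

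Rotating the field $X_\epsilon$ does not change $W_\epsilon$, $M_\epsilon$ or $L_\epsilon$. By \eqref{rotation}, the function $s\mapsto\Pi^{(s,\gamma)}_\epsilon(\tau)$ is therefore constant on $\partial\Omega_1$, a circle of length $2\pi$. So the left-hand side of \eqref{integrated} is at least $2\pi\Pi^{(1,\gamma)}_\epsilon(\tau)$, and Proposition \ref{prop_curvature} gives \eqref{pointwise}.
\end{proof}

\section{Liouville quantum gravity}\label{sec_LQG}

\subsection{Convergence of the partition function}

Let $c_m=25-6Q^2$ be the central charge of the matter field, and let
\[
\eta(\tau)=\tau^{-1/12}\prod_{n=1}^\infty(1-\tau^{-2n}).
\]
The free field, matter and ghost partition functions of \cite[Section 4.1]{Remy} are
\begin{equation}\label{weights}
\cZ_{GFF}=\frac{\tau^{1/12}}{\eta(\tau)},\qquad \cZ_{Matter}=\cZ_{GFF}^{\,c_m},\qquad \cZ_{Ghost}=\tau^{-1-\frac{13}{6}}\,\eta(\tau)^2 .
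\end{equation}
The partition function of LQG is the integral over $\tau$ of $\cZ_{Ghost}\cZ_{Matter}\Pi^{(1,\gamma)}$, that is,\footnote{Our bounds hold pointwise in $\tau$. Integrals over $\tau$ may thus be read as upper integrals, and no regularity in $\tau$ is required.}
\begin{equation}\label{def_LQG}
\cZ_{LQG}=\int_1^\infty\frac{d\tau}{\tau}\,\tau^{\frac{c_m-25}{12}}\,\eta(\tau)^{1-c_m}\,\cZ_{GFF}(\tau)^{-1}\,\Pi^{(1,\gamma)}(\tau).
\end{equation}
We can now prove the main result.

\begin{theorem}\label{main}
For all $\gamma\in(0,2)$, $\mu\geq0$ and $\mu_\partial>0$, the partition function $\cZ_{LQG}$ is finite. More precisely,
\[
\cZ_{LQG}\leq\frac{8\gamma}{\pi\mu_\partial(4-\gamma^2)^2}.
\]
The same bound holds if $\Pi^{(1,\gamma)}$ is replaced in \eqref{def_LQG} by $\sup_{0<\epsilon<1}\Pi^{(1,\gamma)}_\epsilon$.
\end{theorem}

\begin{proof}
From the definitions of $c_m$ and $Q$,
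\[
\frac{c_m-25}{12}=-\frac{Q^2}{2},\qquad \frac{1-c_m}{12}=\frac{Q^2-4}{2}=\frac{(4-\gamma^2)^2}{8\gamma^2}>0 .
\]
We insert \eqref{pointwise}, which holds for every $\epsilon$, into \eqref{def_LQG}. The factors $\tau^{\pm Q^2/2}$ cancel. Since $0<\eta(\tau)\leq\tau^{-1/12}$, we obtain
\[
\cZ_{LQG}\leq\frac{1}{\pi\gamma\mu_\partial}\int_1^\infty\eta(\tau)^{1-c_m}\,\frac{d\tau}{\tau}\leq\frac{1}{\pi\gamma\mu_\partial}\int_1^\infty\tau^{-\frac{1-c_m}{12}}\,\frac{d\tau}{\tau}=\frac{8\gamma}{\pi\mu_\partial(4-\gamma^2)^2}.\qedhere
\]
\end{proof}

\subsection{Law of the random modulus}

The proof of Theorem \ref{main} is complete, and this last subsection shows how little it loses. In \cite[Section 4.1]{Remy} the theory is first written with the marked point integrated over $\partial\Omega$, which changes \eqref{def_LQG} only by a constant factor. In this form the law of the modulus is proportional to $p(\tau)\,d\tau$, where
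\[
p(\tau)=\cZ_{Ghost}(\tau)\,\cZ_{Matter}(\tau)\,\limsup_{\epsilon\to0}\int_{\partial\Omega}\Pi^{(s,\gamma)}_\epsilon(\tau)\,d\lambda_\partial(s).
\]

\begin{corollary}
For all $\tau>1$,
\[
p(\tau)\leq\frac{2}{\gamma\mu_\partial}\,\frac{\eta(\tau)^{1-c_m}}{\tau}.
\]
In particular $p$ has finite integral. When $\mu=0$, the upper limit defining $p$ is a limit and equality holds.
\end{corollary}

\begin{proof}
By \eqref{weights} we have $\cZ_{Ghost}\cZ_{Matter}\cZ_{GFF}=\tau^{-1-Q^2/2}\eta(\tau)^{1-c_m}$. The inequality therefore follows from \eqref{integrated} and Proposition \ref{prop_curvature}, and its right-hand side was integrated in the proof of Theorem \ref{main}.

When $\mu=0$, \eqref{integrated} is an equality, so it remains to check that $\E[W_\epsilon^2]\to\ln\tau$. Take $f(z)=\ln|z|-b$, with the constant $b$ chosen so that $f\in H$. Then $\|f\|^2=\ln\tau$ and $m_\tau(f_\epsilon)-m_1(f_\epsilon)\to\ln\tau$. By \eqref{variance} this gives $\liminf_{\epsilon\to0}\E[W_\epsilon^2]\geq\ln\tau$, and the matching upper bound is Proposition \ref{prop_curvature}.
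\end{proof}

For pure gravity, $\gamma=\sqrt{8/3}$ and $c_m=0$. Writing $\tau=e^{2\pi l}$, the law obtained for $\mu=0$ is proportional to $\eta(e^{2\pi l})\,dl$, which is the Dedekind function evaluated at $2il$. This agrees with the description of the Brownian annulus proved by Ang, Remy and Sun \cite[Section 1.2]{ARS}.

\begin{thebibliography}{99}

\bibitem{FZZ} M.~Ang, G.~Remy, X.~Sun: FZZ formula of boundary Liouville CFT via conformal welding, arXiv:2104.09478.

\bibitem{ARS} M.~Ang, G.~Remy, X.~Sun: The moduli of annuli in random conformal geometry, arXiv:2203.12398.

\bibitem{BK} M.~Bershadsky, I.~R.~Klebanov: Genus-one path integral in two-dimensional quantum gravity, \emph{Phys. Rev. Lett.} 65 (1990), 3088--3091.

\bibitem{Cercle} B.~Cercl\'e: Higher equations of motion for boundary Liouville Conformal Field Theory from the Ward identities, arXiv:2401.13271.

\bibitem{Sphere} F.~David, A.~Kupiainen, R.~Rhodes, V.~Vargas: Liouville quantum gravity on the Riemann sphere, \emph{Comm. Math. Phys.} 342 (2016), 869--907.

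\bibitem{Tori} F.~David, R.~Rhodes, V.~Vargas: Liouville quantum gravity on complex tori, \emph{J. Math. Phys.} 57 (2016), 022302.

\bibitem{Genus} C.~Guillarmou, R.~Rhodes, V.~Vargas: Polyakov's formulation of $2d$ bosonic string theory, \emph{Publ. Math. IH\'ES} 130 (2019), 111--185.

\bibitem{GTW} A.~Gupta, S.~P.~Trivedi, M.~B.~Wise: Random surfaces in conformal gauge, \emph{Nucl. Phys. B} 340 (1990), 475--490.

\bibitem{Disk} Y.~Huang, R.~Rhodes, V.~Vargas: Liouville quantum gravity on the unit disk, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1694--1730.

\bibitem{KRV} A.~Kupiainen, R.~Rhodes, V.~Vargas: Local conformal structure of Liouville quantum gravity, \emph{Comm. Math. Phys.} 371 (2019), 1005--1069.

\bibitem{Martinec} E.~J.~Martinec: The annular report on non-critical string theory, arXiv:hep-th/0305148.

\bibitem{Pol} A.~M.~Polyakov: Quantum geometry of bosonic strings, \emph{Phys. Lett. B} 103 (1981), 207--210.

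\bibitem{Remy} G.~Remy: Liouville quantum gravity on the annulus, \emph{J. Math. Phys.} 59 (2018), 082303. Numbering refers to arXiv:1711.06547.

\bibitem{Wu} B.~Wu: Conformal bootstrap on the annulus in Liouville CFT, arXiv:2203.11830.

\end{thebibliography}

\end{document}
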